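\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\DMod}{DMod}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\fact}{fact}
\DeclareMathOperator{\cofact}{cofact}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Pre}{\mathrm{Pr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
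\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title[Centers and non-invertibility of shifted $\cD$-modules]{Centers and non-invertibility of shifted $\cD$-modules via two pairings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Scheimbauer and Van Dyke on the higher centers and the non-invertibility of the $2$-shifted $\cD$-modules $\DMod^2(X)$ on a smooth stack $X$.
First, we show that factorizability and cofactorizability say that one and the same pairing is perfect.
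Secondly, we obtain the $\EE_2$-center from Serre duality on the loop stack.
Finally, a skyscraper sheaf at a non-constant loop acts by zero, which obstructs invertibility.
The argument removes a boundedness hypothesis from their theorem, and shows that $\DMod^2(X)$ is invertible only when the non-empty smooth stack $X$ is a point.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

To a smooth stack $X$, Beraldo \cite{Ber:Sph} attaches a braided monoidal $\infty$-category $\DMod^2(X)$ of $2$-shifted $\cD$-modules. Its objects are the ind-coherent sheaves on the loop stack $\cL X$ supported on the constant loops. It serves as a model for the line operators of Rozansky--Witten theory with target $T^*[2]X$, and it would define an anomaly theory if it were invertible in the Morita category $\Mor_2(\Pre)$. By \cite{BJSS} (Theorem \ref{thm:BJSS}), invertibility amounts to $3$-dualizability together with one condition on each of the centers $\cZ_0$, $\cZ_1$ and $\cZ_2$.

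The central result of Scheimbauer and Van Dyke \cite[Theorem B]{SVD} computes these centers, and shows that the condition on $\cZ_2$ can hold while the other two fail. We give a simpler proof, which yields a stronger statement. The other lettered theorems of \cite{SVD} are independent of this one and are not discussed here.

\subsection*{Centers and invertibility}

Our conventions on stacks are those of \cite[Section 5]{SVD}, recalled in Section \ref{sec:conventions}.

\begin{introthm}[Theorems \ref{thm:centers} and \ref{thm:inv}, Corollary \ref{cor:nondeg}]
\label{thm:main}
Let $X$ be a smooth stack and $\cA=\DMod^2(X)$.
\begin{enumerate}
\item For $j=0,1,2$ there are equivalences in $\Pre$
\[
\cZ_j(\cA)\simeq\int_{S^j\times\RR^{2-j}}\cA\simeq\DMod^{2-j}\bigl(X^{S^j}\bigr).
\]
\item $\cA$ is $3$-dualizable. It is non-degenerate if $X=BG$ with $G$ unipotent, e.g.\ if $X=V[1]=BV$ for a finite-dimensional vector space $V$.
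\item For $X$ non-empty, the following are equivalent: $\cA$ is invertible; $\cA$ is factorizable; $\cA$ is cofactorizable; $X\simeq\pt$.
\end{enumerate}
\end{introthm}

This contains all three parts of \cite[Theorem B]{SVD}. The first part there is (1), with the additional hypothesis for $j=2$ that $X\to\cL X$ is bounded. The second is the case $X=V[1]$, $V\neq0$, of (2) and (3). The third is non-invertibility for $X=BG$, where $G\neq1$ is abelian or not unipotent. Both the removal of the boundedness hypothesis and the characterization of invertibility in (3) are stated as expectations in \cite{SVD}.

\subsection*{Two pairings}

Let $\cB$ be the factorization homology of $\cA$ over the annulus, which acts on $\cA$. The first pairing is
\[
\cB\otimes(\cA\otimes\cA)\to\Vect,\qquad (h,a,b)\mapsto\Hom(\one,b*(h\cdot a)).
\]
Cutting the annulus in half shows that $\cZ_1(\cA)$ is dual to $\cB$, and that factorizability and cofactorizability both say that this pairing is perfect. Hence both fail if a non-zero $h$ acts by zero. For $X=BG$, the skyscraper sheaf at any $g\neq1$ gives such an $h$.

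The second pairing is $(a,a')\mapsto\Hom(\omega_{\cL X},a\otimes^!a')$ on $\cA\otimes\cA$. It is perfect by Serre duality, and it makes the two hemispheres of $S^2$ into dual $\cB$-modules. This computes $\cZ_2(\cA)$.

\subsection*{Earlier work}

We use the same foundations as \cite{SVD}: the criteria of \cite{BJSS}, the basic properties of rigid categories and of $\IndCoh_0$, and the theorem of Ho and Li \cite{HoLi}. In both proofs, that theorem supplies the second equivalence in (1). We also follow \cite{SVD} in deducing $3$-dualizability from rigidity, and in approaching $\cZ_2(\cA)$ through the dual of $\cA$ over $\cB$.

The two pairings replace the rest of their argument. For $\cZ_1$, it uses a pivotal structure on $\cA$. For $\cZ_2$, it uses Beraldo's $2$-functor on correspondences and its ambidexterity \cite[Section 6.5]{Ber:ShvCatH}, which is where the boundedness hypothesis enters. Non-invertibility is then proved in cases. For $V[1]$, one finds a Weyl algebra on the torus and compares endomorphism algebras of compact objects. For non-unipotent $G$, one passes to $\mathbb{C}$ and to a maximal compact subgroup. None of these steps is needed below.

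For finite braided tensor categories, factorizability and cofactorizability are equivalent by \cite[Theorem 1.6]{BJSS}, where both are compared with the Drinfeld map. Proposition \ref{prop:annulus} needs no finiteness. It reflects the familiar duality between $1$-handles and $2$-handles in dimension three. Our support argument is similar to the one by which \cite[Section 4.3]{SVD} rules out diagonal descent for schemes.

\subsection*{Organization}

Section \ref{sec:rigid} treats the first pairing, for any rigid $\EE_2$-algebra. Section \ref{sec:dmod} recalls shifted $\cD$-modules and computes their centers. Section \ref{sec:inv} decides invertibility.

\section{Rigid $\EE_2$-algebras and invertibility}
\label{sec:rigid}

\subsection{Conventions}
\label{sec:conventions}

The field $k$ is algebraically closed of characteristic zero. Categories are objects of $\Pre$, i.e.\ presentable, stable and $k$-linear. We write $\Fun$ for colimit-preserving functors, $\Hom$ for mapping complexes, and $\cM^\vee=\Fun(\cM,\Vect)$. Compactly generated categories are dualizable. A pairing $\cM\otimes\cN\to\Vect$ of dualizable categories induces mutually dual functors $\cM\to\cN^\vee$ and $\cN\to\cM^\vee$. It is \emph{perfect} if one of them, and hence each, is an equivalence.

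Stacks are derived, algebraic, quasi-compact and locally of finite presentation over $k$. They are also perfect: the diagonal is affine, and $\QC$ is the ind-completion of the perfect complexes. \emph{Bounded} means eventually coconnective.

\subsection{Dualizability and invertibility}

Let $\cA$ be an $\EE_2$-algebra in $\Pre$ with product $*$. Put $\cA^e=\cA\otimes\cA^\rev$, and let $\HC(\cA)=\int_{S^1\times\RR}\cA$ be the factorization homology of an annulus in the plane. Nesting annuli makes $\HC(\cA)$ monoidal, and placing a disk in the hole gives an action $(h,a)\mapsto h\cdot a$ on $\cA$. The centers are
\[
\cZ_0(\cA)=\End(\cA),\qquad\cZ_1(\cA)=\End_{\cA^e}(\cA),\qquad\cZ_2(\cA)=\End_{\HC(\cA)}(\cA).
\]
If we view $\cA$ as the value on a square, then $\cA^e$ acts through two opposite sides. The action through the other two sides, and the action of $\HC(\cA)$, give functors
\[
\fact\colon\cA\otimes\cA\to\cZ_1(\cA),\qquad\cofact\colon\HC(\cA)\to\cZ_0(\cA).
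\]
One calls $\cA$ \emph{factorizable} if $\fact$ is an equivalence, \emph{cofactorizable} if $\cofact$ is, and \emph{non-degenerate} if the unit $\Vect\to\cZ_2(\cA)$ is.

\begin{theorem}[{\cite[Theorems 1.2 and 1.4]{BJSS}}]
\label{thm:BJSS}
$\cA$ is $3$-dualizable in $\Mor_2(\Pre)$ exactly when it is dualizable as a module over each of $\Vect$, $\cA^e$ and $\HC(\cA)$. In that case it is invertible exactly when it is non-degenerate, factorizable and cofactorizable.
\end{theorem}

We will use excision \cite[Lemma 3.18]{AF}: if a surface $M$ is cut along a $1$-manifold $P$ into $M_1$ and $M_2$, then $\int_M\cA$ is the tensor product of $\int_{M_1}\cA$ and $\int_{M_2}\cA$ over $\int_{P\times\RR}\cA$. This is natural for embeddings which respect the cut.

\subsection{Rigid categories}

A compactly generated monoidal category $\cC$ is \emph{rigid} if $\one$ is compact and compact objects have duals on both sides. Then $\cC\otimes\cC^\rev$ is rigid as well. We need three standard properties of a rigid $\cC$ \cite[Chapter 1, Section 9]{GR1}.
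\begin{enumerate}
\item[(R1)] The pairing $\Hom(\one,a*b)$ on $\cC\otimes\cC$ is perfect. Thus $\cC$ is the coinduced module $\Fun(\cC,\Vect)$, and composing with $\Hom(\one,-)$ gives an equivalence $\Fun_\cC(\cM,\cC)\simeq\cM^\vee$ for every left module $\cM$.
\item[(R2)] A left module $\cM$ which is dualizable in $\Pre$ is dualizable over $\cC$. In particular, $\End_\cC(\cM)\simeq\Fun_\cC(\cM,\cC)\otimes_\cC\cM$.
\item[(R3)] If the right adjoint of a $\cC$-linear functor preserves colimits, then it is $\cC$-linear.
\end{enumerate}

\subsection{The pairing on the annulus}

\begin{prop}
\label{prop:annulus}
Let $\cA$ be a rigid $\EE_2$-algebra. Then $\cZ_1(\cA)\simeq\HC(\cA)^\vee$. If $\HC(\cA)$ is dualizable in $\Pre$, then $\cA$ is factorizable if and only if it is cofactorizable.
\end{prop}

\begin{proof}
Let $D$ be a round disk in the plane and $N\subset D$ a concentric annulus. The vertical diameter cuts them into left and right halves $D_l,D_r$ and $N_l,N_r$, and meets $N$ in two segments. Let $\cC$ be the factorization homology of a collar of these segments. Their inclusion into the diameter induces a monoidal functor $\cC\to\cA$.

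All four halves are disks, so the inclusions $N_l\subset D_l$ and $N_r\subset D_r$ induce equivalences. They identify $\int_{N_l}\cA$ and $\int_{N_r}\cA$ with the right and left regular $\cA$-modules, restricted to $\cC$. By excision, the functor induced by $N\subset D$ is the multiplication
\[
\mu\colon\HC(\cA)\simeq\cA\otimes_\cC\cA\longrightarrow\cA\otimes_\cA\cA\simeq\cA.
\]

Now straighten $N_r$ into a square. This is harmless, as an oriented disk has only one framing up to homotopy. The two segments become opposite sides, so $\End_\cC(\int_{N_r}\cA)\simeq\cZ_1(\cA)$. Under this equivalence, $\fact$ is the action through the inner and outer semicircles of $N_r$. Extension of scalars and (R1) give an equivalence
\[
\Theta\colon\cZ_1(\cA)\simeq\Fun_\cC(\cA,\cA)\simeq\Fun_\cA(\cA\otimes_\cC\cA,\cA)\simeq\HC(\cA)^\vee,
\]
with $\Theta(\varphi)=\Hom(\one,-)\circ\mu\circ(\Id\otimes_\cC\varphi)$. This is the first claim.

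For $\varphi=\fact(a\boxtimes b)$, the endofunctor $\Id\otimes_\cC\varphi$ of $\int_N\cA$ inserts $a$ at the inner boundary and $b$ at the outer boundary. Its composite with $\mu$ is therefore induced by an embedding $N\sqcup D\sqcup D\to D$ which puts the disk carrying $a$ in the hole of $N$ and the disk carrying $b$ outside $N$. Hence, naturally in $a$, $b$ and $h$,
\begin{equation}
\label{eq:annulus}
\Theta(\fact(a\boxtimes b))(h)\simeq\Hom(\one,b*(h\cdot a)).
\end{equation}
So $\fact$ is the functor $\cA\otimes\cA\to\HC(\cA)^\vee$ induced by the pairing on the right of \eqref{eq:annulus}.

On the other hand, (R1) identifies $\End(\cA)$ with $(\cA\otimes\cA)^\vee$ by sending $F$ to $a\boxtimes b\mapsto\Hom(\one,b*F(a))$. So $\cofact$ is the functor $\HC(\cA)\to(\cA\otimes\cA)^\vee$ induced by the same pairing. If $\HC(\cA)$ is dualizable, each is an equivalence exactly when this pairing is perfect.
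\end{proof}

\section{Shifted $\cD$-modules and their centers}
\label{sec:dmod}

\subsection{Ind-coherent sheaves}

We use the formalism of \cite[Chapter 3]{GR2}. Ind-coherent sheaves have $!$-pullbacks along all maps and pushforwards along inf-schematic maps, and these satisfy base change. In particular, $\IndCoh(W\times_ZW)$ is monoidal under convolution when $W\to Z$ is inf-schematic. We also use Serre duality in the following form.

\begin{theorem}[{\cite[Sections 3 and 4.4]{DG}}]
\label{thm:Serre}
Let $Y$ be a bounded stack. The compact objects of $\IndCoh(Y)$ are the coherent complexes. Serre duality $\DD$ is an anti-involution of $\Coh(Y)$ which preserves supports, and
\[
\Hom(\cO_Y,F\otimes^!F')\simeq\Hom(\DD F,F')
\]
naturally in $F\in\Coh(Y)$ and $F'\in\IndCoh(Y)$.
\end{theorem}

For a map of stacks $T\to S$, write $S^\wedge_T=S\times_{S_\dR}T_\dR$, and let $\delta\colon T\to S^\wedge_T$ be the natural map. If $T$ is bounded, the functor $\Upsilon=-\otimes\omega_T\colon\QC(T)\to\IndCoh(T)$ is fully faithful, and one sets
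\[
\IndCoh_0(S^\wedge_T)=\{F\in\IndCoh(S^\wedge_T):\delta^!F\in\Upsilon\QC(T)\}.
\]
The functor $\iota=\delta_*\Upsilon$ maps $\QC(T)$ into this subcategory, and its right adjoint $\Upsilon^{-1}\delta^!$ is conservative and preserves colimits \cite{AG:crystal}, \cite[Sections 1.3 and 3]{Ber:center}. For unbounded $T$, $\IndCoh_0$ is defined in \cite[Section 4]{Ber:center}. That case enters only through the statement of Theorem \ref{thm:HoLi}. Following \cite{Ber:Sph}, put
\[
\DMod^n(X)=\IndCoh_0\bigl((X^{S^{n-1}})^\wedge_X\bigr),\qquad S^{-1}=\emptyset.
\]
It is $\EE_n$-monoidal by the pair of pants construction. The next argument is Beraldo's, in the form used in \cite[Section 5.3]{SVD}.

\begin{lem}
\label{lem:rigid}
If $T$ is bounded and $n\geq1$, then $\DMod^n(T)$ is rigid, with compact generators $\iota(P)$ for $P$ a perfect complex on $T$.
\end{lem}

\begin{proof}
The properties of the right adjoint of $\iota$ show that the $\iota(P)$ are compact generators. The product is convolution on $T^{S^{n-1}}=T\times_{T^{S^{n-2}}}T$, and $\delta$ is the diagonal, so $\iota$ is monoidal. Thus the unit $\iota(\cO_T)$ is compact and each $\iota(P)$ has both duals. So does every object of the thick subcategory they generate.
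\end{proof}

\subsection{Factorization homology and convolution}

From now on $X$ is smooth, and
\[
Y=\cL X=X\times_{X\times X}X,\qquad\cA=\DMod^2(X),\qquad\cB=\DMod^1(Y).
\]
The stack $Y$ is quasi-smooth. Hence it is bounded, and $\omega_Y$ is a shifted line bundle \cite[Section 2.2]{AG:singsupp}. By Lemma \ref{lem:rigid}, $\cA$ and $\cB$ are rigid.

The inclusion of constant loops $c\colon X\to Y$ is a section of an affine map, so it is a closed embedding. Since $X$ is smooth, $\Upsilon$ is an equivalence on $X$ and $\cA=\IndCoh(Y^\wedge_X)$. Pushforward identifies this with the full subcategory of $\IndCoh(Y)$ of sheaves supported on $X$ \cite[Section 7.4]{GR:indsch}. Its compact generators $c_*\Upsilon P$ are coherent, so its compact objects are precisely the coherent complexes supported on $X$.

\begin{theorem}[{\cite[Section 3.1 and Theorem 3.3.1]{HoLi}}]
\label{thm:HoLi}
Let $M$ be the interior of a compact surface $\overline M$ with boundary $\partial M$. Then
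\[
\int_M\cA\simeq\IndCoh_0\bigl((X^{\partial M})^\wedge_{X^M}\bigr).
\]
This is compatible with disjoint unions and open embeddings, where $M'\subset M$ acts on the right side by pull-push along
\[
(X^{\partial M'})^\wedge_{X^{M'}}\longleftarrow(X^{\overline M\setminus M'})^\wedge_{X^M}\longrightarrow(X^{\partial M})^\wedge_{X^M}.
\]
\end{theorem}

We spell this out for the equatorial annulus and the two hemispheres of $S^2$. Let $W=Y\sqcup X_\dR$, which is inf-schematic over $Y_\dR$. The convolution category $\IndCoh(W\times_{Y_\dR}W)$ is a $2\times2$ matrix of categories, three of whose entries are
\begin{gather*}
\cK=\IndCoh(Y\times_{Y_\dR}Y),\\
\cA=\IndCoh(Y\times_{Y_\dR}X_\dR),\qquad\cA'=\IndCoh(X_\dR\times_{Y_\dR}Y).
\end{gather*}
Here $\cA'$ is a second copy of $\cA$. Matrix multiplication $\star$ makes $\cK$ a monoidal category, $\cA$ a left $\cK$-module and $\cA'$ a right $\cK$-module. It also gives a map of $\cK$-bimodules
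\begin{equation}
\label{eq:star}
\star\colon\cA\otimes\cA'\to\cK.
\end{equation}
By definition, $\cB$ is a full monoidal subcategory of $\cK$.

Theorem \ref{thm:HoLi} identifies $\HC(\cA)$ with $\cB$ as a monoidal category, and the two hemispheres with the $\cB$-modules $\cA$ and $\cA'$. Indeed, the complement of $n$ concentric annuli in an annulus retracts onto $n+1$ circles. So does the complement in a disk of $n$ concentric annuli and a central disk. The middle terms of the resulting correspondences are
\[
(Y^{n+1})^\wedge_Y=Y\times_{Y_\dR}\cdots\times_{Y_\dR}Y
\quad\text{and}\quad
(Y^{n+1})^\wedge_X=(Y^{n+1})^\wedge_Y\times_{Y_\dR}X_\dR,
\]
and the maps are the projections. These are the components of the \v{C}ech nerve of $W\to Y_\dR$ which define $\star$.

Below, $\delta\colon Y\to Y\times_{Y_\dR}Y$ is the diagonal and $\iota=\delta_*\Upsilon\colon\QC(Y)\to\cB$. For $F\in\QC(Y)$, $a\in\cA$ and $a'\in\cA'$, base change gives equivalences of sheaves on $Y$
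\begin{equation}
\label{eq:basechange}
\iota(F)\cdot a\simeq F\otimes a,\qquad\delta^!(a\star a')\simeq a\otimes^!a'.
\end{equation}
For the second, note that $a\star a'$ is pushed forward from $Y\times_{Y_\dR}X_\dR\times_{Y_\dR}Y$, whose base change along $\delta$ is $Y^\wedge_X$.

\subsection{The pairing of the hemispheres}

\begin{prop}
\label{prop:hemispheres}
There is an equivalence of right $\cB$-modules $\cA'\simeq\Fun_\cB(\cA,\cB)$.
\end{prop}

\begin{proof}
The generators $\delta_*\Upsilon P$ of $\cB$ are compact in $\cK$, because $\Upsilon P$ is coherent and the right adjoint $\delta^!$ of $\delta_*$ preserves colimits. So the right adjoint $r\colon\cK\to\cB$ of the inclusion preserves colimits. By (R3) for $\cB\otimes\cB^\rev$, it is a map of $\cB$-bimodules. Composing it with \eqref{eq:star} gives a bimodule map $\cA\otimes\cA'\to\cB$, i.e.\ a map of right modules
\[
\cA'\to\Fun_\cB(\cA,\cB).
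\]
By (R1), this is an equivalence if the pairing $\langle a,a'\rangle=\Hom_\cB(\one,r(a\star a'))$ is perfect. For coherent $a$, adjunction, \eqref{eq:basechange} and Theorem \ref{thm:Serre} give
\begin{align*}
\langle a,a'\rangle&\simeq\Hom_\cK(\delta_*\omega_Y,a\star a')\\
&\simeq\Hom(\omega_Y,a\otimes^!a')\simeq\Hom\bigl(\DD(\omega_Y^{-1}\otimes a),a'\bigr).
\end{align*}
The functor $a\mapsto\DD(\omega_Y^{-1}\otimes a)$ is an anti-autoequivalence of $\Coh(Y)$ which preserves supports. It therefore restricts to an anti-equivalence between the compact objects of $\cA$ and those of $\cA'$. So the pairing is perfect.
\end{proof}

\subsection{Higher centers}

\begin{theorem}
\label{thm:centers}
For $X$ smooth and $j=0,1,2$,
\[
\cZ_j(\cA)\simeq\int_{S^j\times\RR^{2-j}}\cA\simeq\DMod^{2-j}\bigl(X^{S^j}\bigr).
\]
\end{theorem}

\begin{proof}
The second equivalence is Theorem \ref{thm:HoLi} for $M=S^j\times\RR^{2-j}$, whose boundary is $S^j\times S^{1-j}$. For the first, $\cA$ and $\cB$ are self-dual by (R1). Hence $\cZ_0(\cA)\simeq\cA^\vee\otimes\cA\simeq\cA\otimes\cA$, and $\cZ_1(\cA)\simeq\cB^\vee\simeq\cB$ by Proposition \ref{prop:annulus}. Finally, (R2), Proposition \ref{prop:hemispheres} and excision along the equator give
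\[
\cZ_2(\cA)=\End_\cB(\cA)\simeq\Fun_\cB(\cA,\cB)\otimes_\cB\cA\simeq\cA'\otimes_\cB\cA\simeq\int_{S^2}\cA.\qedhere
\]
\end{proof}

\section{Invertibility of shifted $\cD$-modules}
\label{sec:inv}

\subsection{Dualizability and non-degeneracy}

\begin{cor}
\label{cor:nondeg}
For $X$ smooth, $\cA$ is $3$-dualizable. If $X=BG$ with $G$ unipotent, then $\cA$ is non-degenerate.
\end{cor}

\begin{proof}
The category $\cA$ is compactly generated, and $\cA^e$ and $\HC(\cA)\simeq\cB$ are rigid. So the first claim follows from (R2) and Theorem \ref{thm:BJSS}.

For $X=BG$ the stack $Y=G/G$ is smooth. So $X^{S^2}=X\times_YX$ is quasi-smooth, hence bounded. Its classical truncation is $BG$, since $c$ is a closed embedding. By its definition, $\DMod^0(X^{S^2})$ is then a full subcategory of $\IndCoh((BG)_\dR)=\DMod(BG)$ which contains $\omega$ and is closed under colimits and shifts.

For connected $G$, $\DMod(BG)$ is the category of modules over the de Rham homology of $G$ \cite[Section 7.2]{DG}. A unipotent group is an affine space, so here $\DMod(BG)\simeq\Vect$. The non-zero subcategory above is therefore all of $\Vect$, and $\cZ_2(\cA)\simeq\Vect$ by Theorem \ref{thm:centers}. The unit of $\cZ_2(\cA)$ corresponds to a non-zero complex $u$, and $H^*\Hom(u,u)$ is graded commutative by the Eckmann--Hilton argument. So $u$ is a shift of $k$, and the unit functor $\Vect\to\cZ_2(\cA)$ is an equivalence.
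\end{proof}

\subsection{The obstruction from supports}

\begin{theorem}
\label{thm:inv}
For $X$ smooth and non-empty, the following are equivalent: $\cA$ is invertible; $\cA$ is factorizable; $\cA$ is cofactorizable; $X\simeq\pt$.
\end{theorem}

\begin{proof}
If $X\simeq\pt$, then $\cA\simeq\Vect$ is invertible. Invertibility implies factorizability by Theorem \ref{thm:BJSS}, and factorizability implies cofactorizability by Proposition \ref{prop:annulus}. It remains to show that $\cofact\colon\cB\to\End(\cA)$ is not an equivalence when $X\not\simeq\pt$.

Suppose first that some $k$-point of $X$ has a non-trivial automorphism. This covers $BG$ for every affine algebraic group $G\neq1$, and so $V[1]$ for $V\neq0$. The automorphism defines a point $y\colon\pt\to Y$ outside $X$. Put $F=y_*k\in\QC(Y)$ and $h=\iota(F)\in\cB$. Then $h\neq0$, since its pushforward along a projection $Y\times_{Y_\dR}Y\to Y$ is $\Upsilon F\neq0$. But $c^*F=0$, so \eqref{eq:basechange} and the projection formula give
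\[
h\cdot c_*\Upsilon P\simeq c_*(c^*F\otimes\Upsilon P)=0
\]
on the generators of $\cA$. Thus $\cofact(h)=0$, and $\cofact$ is not an equivalence.

Otherwise $X$ is a smooth algebraic space, and it has two distinct $k$-points $x$ and $x'$. Let $s,s'\in\cA$ be the skyscraper sheaves at these points. The action of $\cB$ cannot enlarge supports, because the two projections $Y\times_{Y_\dR}Y\to Y$ agree on reduced points. However, $s$ is compact, and the endofunctor $\Hom(s,-)\otimes s'$ of $\cA$ sends $s$ to a non-zero sheaf supported at $x'$. So it is not in the essential image of $\cofact$.
\end{proof}

\end{document}
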